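# The inverse Robin problem for nonlinear ice flow: uniqueness, stability and Bayesian recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ice sheet models are initialised by inferring the friction at the bed from the velocity at the surface. We analyse this problem for the full Stokes equations with Glen's flow law and a power sliding law, in two and three dimensions. For the regularised flow law used in computations, with piecewise analytic ice hardness, we prove that the velocity on an arbitrarily small analytic patch of the surface determines a weak solution throughout the ice. No smallness or regularity of the solution is assumed. Hence the friction coefficient is identifiable exactly where the ice slides, and the bed itself is identifiable unless ice is trapped above it. We prove logarithmic stability for Lipschitz coefficients and Hölder stability for analytic ones. Posterior means based on rescaled Gaussian priors then converge at logarithmic and algebraic rates, respectively. For the unregularised law the results hold under a nondegeneracy condition on the true flow alone.

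## 1. Introduction

Projections of sea level depend on the drag that the bedrock exerts on an ice sheet. This drag cannot be measured, so it is inferred from surface velocities by solving an inverse Robin problem [4, 25, 27]. The forward model in such inversions is a shear-thinning Stokes system. It has been inverted for all of Antarctica, both in Bayesian form [19] and, with the regularised Glen law, for more than a million unknowns [2]. In this paper we ask whether the data determine the drag in this model, and whether the posterior distribution finds it.

The available theory concerns equations that are linear in the highest derivatives. Rasmussen, Seizilles, Girolami and Kazlauskaite [29] proved convergence of the posterior mean for the planar Laplace equation, at a logarithmic rate for Sobolev coefficients and an algebraic rate for analytic ones. They left the extension to a constant viscosity Stokes model as an open problem. For constant viscosity, unique continuation is due to Fabre and Lebeau [11], and logarithmic estimates for boundary coefficients are given in [7, 5]. The estimates of [5] use only velocity and traction data. A nonlinear friction law for the Laplace equation is treated in [8]. Joint recovery of bed topography and slipperiness is investigated for small perturbations in [18]. For the full Stokes system with shear-dependent viscosity we know of no earlier uniqueness theorem.

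There are two obstacles. First, the difference of two solutions satisfies an anisotropic Stokes system, to which the Carleman estimates of [11, 7, 5] do not apply. Beyond second order scalar equations, ellipticity and smooth coefficients do not guarantee unique continuation [28]. Second, weak solutions in three dimensions are not known to be regular, so the coefficients of that system may be discontinuous and degenerate.

Our main results are uniqueness (Theorem 2.3 and Corollary 2.4), conditional stability (Theorem 2.5) and convergence of the posterior mean (Theorem 3.1). They carry both convergence regimes of [29] over to the three-dimensional nonlinear model.

The argument goes around the possible singularities. We show that these form a set of zero area, up to the surface and the bed, so they cannot separate the two. Near a regular point of the true flow, all competing flows with similar data are uniformly analytic in the tangential variables. This lets us propagate smallness along a path from the observations to the bed.

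Several ingredients are classical.

- Continuation through a connected regular set is a familiar idea in geometric variational problems.
- Our partial regularity proof uses tangential differences, as in [6], and the blow-up method, as in [12]. For planar flows with perfect slip, see [22].
- Analyticity is obtained by the parameter trick [3]. See [21] for related results on partial analyticity.
- Smallness is propagated by Ovsyannikov's iteration together with interpolation for analytic functions, in the spirit of [20].
- The statistical argument follows [14, 26].

Section 2 describes the model and states the analytical results, which are proved in Appendices A and B. Section 3 introduces the observations and the priors, and states the statistical result, which is proved in Appendix C.

We write $\mathcal H^{d-1}$ for Hausdorff measure, $\langle f\rangle_Q$ for the mean of $f$ over $Q$, and $p'=p/(p-1)$. For a vector, $y=(y',y_d)$, and $\nabla'$ is the gradient in $y'$. The symbols $\lesssim$ and $\simeq$ hide positive constants.

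## 2. The nonlinear inverse Robin problem

### 2.1. Stokes' model with Glen's law

Let $Du=\frac12(\nabla u+\nabla u^T)$ and
$$S(A)=F'(A)=(\kappa^2+|A|^2)^{\frac{p-2}{2}}A,\qquad F(A)=\tfrac1p(\kappa^2+|A|^2)^{p/2},\qquad p=1+\tfrac1n .$$
Here $n$ is Glen's exponent and $\kappa$ is the regularisation parameter. The velocity $u$, the pressure $\pi$ and the stress $\tau=a(x)S(Du)-\pi I$ satisfy
$$
\begin{aligned}
-\nabla\cdot\tau&=\rho g, & \nabla\cdot u&=0 &&\text{in }\mathcal O,\\
\tau\nu&=h &&&&\text{on }\Gamma_s,\\
(\tau\nu)_{\rm tan}+\beta|u|^{q-2}u&=0, & u\cdot\nu&=0&&\text{on }\Gamma_\beta .
\end{aligned}\tag{2.1}
$$
The constant vector $\rho g$, the hardness $a$ and the traction $h$ are known. The unknown is $\beta\ge m_\beta>0$. The model of [2] corresponds to $d=3$, $n=3$, $q=2$ and $\kappa>0$.

**Assumption 1 (Domain).** The set $\mathcal O\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain. The nonempty, disjoint, relatively open sets $\Gamma_s,\Gamma_\beta$ cover $\partial\mathcal O$ up to a null set, and $h\in L^\infty(\Gamma_s)$. The observed open set $\Gamma\subset\Gamma_s$ contains a nonempty open set $\Gamma_a$ which is a real analytic hypersurface and on which $h$ is analytic.

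**Assumption 2 (Coefficients).** We have $1\le n<5$, $\kappa\ge0$ and $1<q\le2$. The function $a$ is Lipschitz and positive on $\overline{\mathcal O}$. There is a closed set $\mathcal E$ with $\mathcal H^{d-1}(\mathcal E)=0$ such that $\Gamma_\beta\setminus\mathcal E$ is smooth and, near each $x\in\overline{\mathcal O}\setminus\mathcal E$, one of the following holds:

1. $a$ agrees with a function analytic in a neighbourhood of $x$;
2. $x\in\mathcal O$ lies on an analytic hypersurface, and $a$ agrees with such a function on each side of it.

These assumptions are in force throughout. They allow polyhedral domains with $h=0$ and a continuous, piecewise polynomial hardness.

Let $\mathbb X$ be the space of divergence-free $u\in W^{1,p}(\mathcal O)^d$ whose trace on $\Gamma_\beta$ is tangential and lies in $L^q$. A weak solution is a $u\in\mathbb X$ such that
$$\int_{\mathcal O}aS(Du):D\varphi+\int_{\Gamma_\beta}\beta|u|^{q-2}u\cdot\varphi=\int_{\mathcal O}\rho g\cdot\varphi+\int_{\Gamma_s}h\cdot\varphi\qquad\text{for all }\varphi\in\mathbb X.\tag{2.2}$$

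**Lemma 2.1.** *For each bounded $\beta\ge m_\beta$ there is a unique weak solution $u_\beta$. With constants independent of the friction coefficients,*
$$\|u_\beta\|_{\mathbb X}\lesssim1,\qquad \|u_{\beta_1}-u_{\beta_2}\|_{\mathbb X}\lesssim\|\beta_1-\beta_2\|_\infty .$$
*The forward map $G(\beta):=u_\beta|_\Gamma$ is Lipschitz from $L^\infty(\Gamma_\beta)$ into $L^s(\Gamma)^d$ for some $s\in(4/3,2]$.*

### 2.2. Uniqueness

Unique continuation will not require any sliding law. By a *flow* we mean a divergence-free $u\in W^{1,p}(\mathcal O)^d$ satisfying (2.2) for those $\varphi\in\mathbb X$ that have compact support in $\mathcal O\cup\Gamma_a$.

For a flow we consider the points of $(\mathcal O\cup\Gamma_a)\setminus\mathcal E$. If $u=u_\beta$ with $\beta$ Lipschitz, we also consider those of $\Gamma_\beta\setminus\mathcal E$. Such a point $x$ is a *Lebesgue point* if there are values $u(x),\nabla u(x)$ with
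$$\big\langle|u-u(x)|^p+|\nabla u-\nabla u(x)|^p\big\rangle_{\mathcal O\cap B_r(x)}\to0\qquad(r\to0).$$
It is *regular* if also $\kappa+|Du(x)|>0$. The *visible set* $\mathcal V(u)$ is the union of the connected components of the regular set that meet $\Gamma_a$.

We call $u$ *nondegenerate* if the Lebesgue points in $\mathcal O\cup\Gamma_a$ with $\kappa+|Du|=0$ form an $\mathcal H^{d-1}$-null set. **If $\kappa>0$, every flow is nondegenerate.**

**Lemma 2.2.** *Let $\mu=(q-1)/4$.*

(i) *$\mathcal H^{d-1}$-almost every point under consideration is a Lebesgue point.*

(ii) *The regular set is relatively open, and $u$ is locally $C^{1,\mu}$ on it.*

(iii) *If $u$ is nondegenerate, then $\mathcal V(u)$ contains $\mathcal H^{d-1}$-almost every point of $\mathcal O$. If moreover $u=u_\beta$ with $\beta$ Lipschitz, it contains almost every point of $\Gamma_\beta$ at which $u\neq0$.*

**Theorem 2.3 (Uniqueness).**

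(i) *If two flows satisfy $u_1=u_2$ on $\Gamma_a$, then $u_1=u_2$ in $\mathcal V(u_1)$. In particular, $u_1=u_2$ in $\mathcal O$ whenever $\kappa>0$, and more generally whenever $u_1$ is nondegenerate.*

(ii) *Let $\beta_1,\beta_2\geq m_\beta$ be bounded and let $u_{\beta_1}$ be nondegenerate. Then*
$$G(\beta_1)=G(\beta_2)\iff\beta_1=\beta_2\ \text{ a.e. on }\{x\in\Gamma_\beta:u_{\beta_1}(x)\ne0\}.$$

The restriction to the sliding part of the bed is necessary. Take $a=1$, a flat bed $\{x_d=0\}$, and the shear flow $u=U(x_d)e_1$ with $U(0)=0$, $S(Du)_{1d}=x_d$ and $\pi=x_1+\rho g\cdot x$. With $h=\tau\nu$, this solves (2.1) for every $\beta$.

The proof of (i) uses no property of $\partial\mathcal O\setminus\Gamma_a$, so the bed may be unknown as well. We say that $u$ *traps ice* if there is a set $\mathcal D\subset\mathcal O$ of positive volume with $\nabla\cdot(1_{\mathcal D}u)=0$ in $\mathbb R^d$. This is impossible if $u\cdot\nabla\phi>0$ a.e. for some $\phi\in C^1(\mathbb R^d)$, for instance if all the ice moves down a valley or away from a dome.

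**Corollary 2.4 (Unknown bed).** *Let $\mathcal O_i=\{x'\in\Omega,\ b_i(x')<x_d<z_s(x')\}$, $i=1,2$. Here $\Omega$ is a bounded domain, $b_i$ and $z_s$ are Lipschitz, $b_i<z_s$ in $\Omega$, and $b_1=b_2$ on $\partial\Omega$. Let $\Gamma_a$ lie in the graph of $z_s$. Let $u_i$ be nondegenerate flows in $\mathcal O_i$, for the same flow law and forces, which are tangent to their beds and trap no ice. If $u_1=u_2$ on $\Gamma_a$, then $b_1=b_2$ and $u_1=u_2$.*

Together with Theorem 2.3(ii), this determines the topography and the friction from a single velocity field.

### 2.3. Conditional stability

Let $\mathcal R_1(M)$ be the set of $\beta\ge m_\beta$ with $\|\beta\|_\infty+\operatorname{Lip}(\beta)\le M$. Let $\mathcal R_2(M)$ consist of those $\beta\in\mathcal R_1(M)$ that extend holomorphically, with bound $M$, to the $1/M$-neighbourhood of $\Gamma_\beta$ in $\mathbb C^d$. We measure the data by
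$$d_G(\beta_1,\beta_2)=\int_\Gamma\min\{1,|G(\beta_1)-G(\beta_2)|\}.$$
For Lipschitz $\beta_0$, define the relatively open set
$$\Gamma_{\rm sl}(\beta_0)=\{x\in\Gamma_\beta\cap\mathcal V(u_{\beta_0}):u_{\beta_0}(x)\ne0\}.$$
For a nondegenerate flow this is, up to a null set, the whole region where $\beta_0$ is identifiable.

**Theorem 2.5 (Conditional stability).** *Let $\beta_0\in\mathcal R_1(M)$ and let $K\subset\Gamma_{\rm sl}(\beta_0)$ be compact. There are $C,\sigma,\epsilon_0>0$, depending on the model, $\beta_0$, $M$ and $K$, with the following property. Suppose that $d_G(\beta_i,\beta_0)\le\epsilon_0$ for $i=1,2$, and put $\epsilon=d_G(\beta_1,\beta_2)$.*

(i) *If $\beta_1,\beta_2\in\mathcal R_1(M)$, then $\|\beta_1-\beta_2\|_{L^\infty(K)}\le C|\log\epsilon|^{-\sigma}$.*

(ii) *If $\beta_1,\beta_2\in\mathcal R_2(M)$ and $\Gamma_\beta$ is analytic near $K$, then $\|\beta_1-\beta_2\|_{L^\infty(K)}\le C\epsilon^{\sigma}$.*

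In general the logarithm in (i) cannot be avoided; see Remark B.3.

## 3. The Bayesian approach

As in [29], we write $\beta(\theta)=m_\beta+e^\theta$ and $\mathcal G(\theta)=G(\beta(\theta))$. The data $D_N=(Y_i,X_i)_{i=1}^N$ are
$$Y_i=\mathcal G(\theta)(X_i)+\varepsilon_i,$$
where the $X_i$ are uniform on $\Gamma$, the $\varepsilon_i$ are $N(0,I_d)$, and all are independent. We denote their law by $P_\theta^N$. A prior $\Pi$ gives the posterior
$$d\Pi(\theta|D_N)\propto e^{\ell_N(\theta)}d\Pi(\theta),\qquad \ell_N(\theta)=-\tfrac12\sum_{i=1}^N|Y_i-\mathcal G(\theta)(X_i)|^2 .$$
The surface velocity need not be bounded. However, $\mathcal G$ is continuous into $L^s(\Gamma)^d$, so on a separable parameter space it has a jointly measurable version. By Fubini's theorem the posterior is almost surely independent of this version.

### 3.1. Choice of prior

Let $\Theta$ be a separable Banach space continuously embedded in the Lipschitz functions on $\Gamma_\beta$. We call $\Theta$ *analytic* if its elements extend holomorphically to a fixed complex neighbourhood of $\overline\Gamma_\beta$, with supremum at most $C\|\theta\|_\Theta$.

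Let $\tilde\theta$ be any centred Gaussian element of $\Theta$, with reproducing kernel Hilbert space $\mathbb H$. Our prior is
$$\Pi_N=\mathcal L(N^{-1/4}\tilde\theta).$$
For example, $\tilde\theta$ may be the restriction to the bed of a Matérn field with $C^1$ paths. A squared exponential field gives an analytic $\Theta$.

### 3.2. Convergence of the posterior mean

**Theorem 3.1.** *Let $\theta_0\in\mathbb H$, $\beta_0=\beta(\theta_0)$, and let $K\subset\Gamma_{\rm sl}(\beta_0)$ be compact. There are $C,\sigma>0$ such that, with $P_{\theta_0}^N$-probability tending to one,*
$$\mathbb E\big[\|\theta-\theta_0\|_{L^\infty(K)}+\|\beta(\theta)-\beta_0\|_{L^\infty(K)}\,\big|\,D_N\big]\le C\delta_N,$$
*where*

(i) *$\delta_N=(\log N)^{-\sigma}$ in general;*

(ii) *$\delta_N=N^{-\sigma}$ if $\Theta$ is analytic and $\Gamma_\beta$ is analytic near $K$.*

*If $u_{\beta_0}$ is nondegenerate, then also $\mathbb E[\|u_{\beta(\theta)}-u_{\beta_0}\|_{W^{1,p}(\mathcal O)}|D_N]\to0$ in probability.*

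Thus the posterior contracts, and the posterior means of both $\theta$ and $\beta$ converge at rate $\delta_N$. A rate for $\beta$ under the exponential link was left aside in [29, Remark 1].

## 4. Conclusions

For the regularised Glen law, surface velocities determine the flow inside the ice, the basal drag and, without trapped ice, the bed. Bayesian inversion with rescaled Gaussian priors recovers the friction coefficient wherever it is identifiable.

Three questions are not settled here. We have not removed the nondegeneracy condition when $\kappa=0$. Our exponents $\sigma$ are not explicit. Finally, the method needs an analytic surface patch and a known, piecewise analytic hardness, so it does not cover thermomechanical coupling.

## Appendix A. Forward regularity

We use three standard facts.

- **Korn and Bogovskii.** On a bounded Lipschitz domain, for $1<m<\infty$, we have $\|v\|_{W^{1,m}}\lesssim\|Dv\|_m+\|v\|_m$. The divergence from $W^{1,m}_0$ to the mean-zero functions in $L^m$ has a bounded right inverse [13]. Hence $\|\pi-\langle\pi\rangle\|_{m}\lesssim\|\nabla\pi\|_{W^{-1,m}}$.
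- **Lebesgue points.** If $f\in W^{t,m}$ with $0<t\le1$ and $tm>1$, then $\mathcal H^{d-1}$-almost every point is an $L^m$-Lebesgue point [1, Chapters 5–6]. By extension, this holds up to a flat boundary. For $t=1$, the Lebesgue values agree with the trace and are continuous along almost every coordinate line [10].
- **Campanato's method.** Decay of the mean oscillation like $r^\mu$ implies $C^\mu$ regularity. We also use the accompanying iteration lemma [15, Chapter III].

Put $W(A,A')=(\kappa+|A|+|A'|)^{p-2}|A-A'|^2$. The usual power-law inequalities are
$$
\begin{gathered}
(S(A)-S(A')):(A-A')\simeq W(A,A'),\\
|S(A)-S(A')|\lesssim(\kappa+|A|+|A'|)^{p-2}|A-A'|\le W(A,A')^{1/p'}.
\end{gathered}\tag{A.1}
$$
For matrix fields, Hölder's inequality gives
$$\|\zeta(A-A')\|_p^2\le\big\|\kappa+|A|+|A'|\big\|_p^{2-p}\int\zeta^2W(A,A').\tag{A.2}$$
The same inequalities, with exponent $q$, hold for $v\mapsto|v|^{q-2}v$.

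*Proof of Lemma 2.1.* A rigid motion vanishing on $\Gamma_\beta$ is zero, so $\|u\|_{\mathbb X}\simeq\|Du\|_p+\|u\|_{L^q(\Gamma_\beta)}$. Equation (2.2) is the Euler–Lagrange equation of a strictly convex functional, which is coercive uniformly in $\beta\ge m_\beta$. This gives existence, uniqueness and the bound.

Subtracting two equations and using (A.1) and (A.2), we obtain
$$\|u_{\beta_1}-u_{\beta_2}\|_{\mathbb X}^2\lesssim\|\beta_1-\beta_2\|_\infty\int_{\Gamma_\beta}|u_{\beta_2}|^{q-1}|u_{\beta_1}-u_{\beta_2}|\lesssim\|\beta_1-\beta_2\|_\infty\|u_{\beta_1}-u_{\beta_2}\|_{\mathbb X}.$$
Since $p>6/5$, traces lie in $L^s$ for some $s>4/3$. ∎

**Local coordinates.** Fix a point $x_0$ under consideration and move it to the origin. If it lies on the boundary, or on an interface of $a$, rotate so that this hypersurface is $x_d=H(x')$ with $\nabla H(0)=0$. At a boundary point, let $\mathcal O$ lie above it. At other points take $H=0$. Set
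$$\Phi(y)=(y',y_d+H(y')),\qquad J=\nabla\Phi,\qquad w=J^{-1}u\circ\Phi .$$
Then $\nabla\cdot w=0$ and $(Du)\circ\Phi=Ew:=\operatorname{sym}(\nabla(Jw)J^{-1})$. Define $L$ by $L(y,w,\nabla w)=aF(Ew)-\rho g\cdot Jw$, where we write $a$ for $a\circ\Phi$.

A *cell* $Q_r(y)$ is a ball inside the domain, or an upper half-ball centred on the boundary. Its flat part, possibly empty, is $Q^0$. By Bogovskii's theorem there is locally a pressure $\pi\in L^{p'}$ such that
$$\int_Q\Sigma:\nabla\varphi+L_w\cdot\varphi+\int_{Q^0}b(y,w)\cdot\varphi=0,\qquad\Sigma:=L_P(y,w,\nabla w)-\pi I,\tag{A.3}$$
for all $\varphi\in W^{1,p}$ vanishing on the spherical part of $\partial Q$. With $J_0=(1+|\nabla H|^2)^{1/2}$, the boundary terms are as follows.

- On the surface, $b=-J_0J^Th$.
- On the bed, $b=J_0\beta|Jw|^{q-2}J^TJw$. Here $w_d=\varphi_d=0$ on $Q^0$, and the traces lie in $L^q$.

In both cases $b$ is monotone and $(q-1)$-Hölder in $w$. We put $T=\Sigma e_d$.

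**Lemma A.1.** *A solution of (A.3) has $\nabla'w\in W^{1,p}$ locally up to $Q^0$, and $\nabla w\in W^{1,p}_{\rm loc}$ in the interior. $\mathcal H^{d-1}$-almost every point is a Lebesgue point. At almost every point of $Q^0$, the Lebesgue values satisfy $T'=b'$, and that of $\nabla w$ is determined by $b$ and the trace of $w$.*

*Proof.* **Step 1: tangential derivatives.** Let $\Delta f=f(\cdot+te_j)-f$, where $j<d$, or $j\le d$ in the interior. Let $\Delta^*$ be its adjoint and $\zeta$ a cutoff. Put
$$\mathcal I=\int\zeta^2W(Ew(\cdot+te_j),Ew),\qquad\Lambda=\mathcal I^{1/2}+t.$$
The commutator of $E$ and $\Delta$ has coefficients of size $O(t)$ in $C^1$. Korn's inequality and (A.2) therefore give
$$\|\zeta\Delta w\|_{W^{1,p}}+\|\zeta\Delta Ew\|_p\lesssim\Lambda.$$

Take $\varphi=\Delta^*(\zeta^2\Delta w)$. Since $\|\Delta^*f\|_p\le t\|\nabla f\|_p$, the product rule yields
$$\|E\varphi-\Delta^*(\zeta^2\Delta Ew)\|_p+\|\nabla\cdot\varphi\|_p+\|\varphi\|_p\lesssim t\Lambda .$$
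Both $S(Ew)$ and $\pi$ lie in $L^{p'}$, and $a$ is Lipschitz. Thus (A.1) and (A.3) give
$$c\,\mathcal I+\int_{Q^0}\zeta^2\Delta[b(y,w)]\cdot\Delta w\le Ct\Lambda.$$

On the surface, the boundary integral is $O(t\Lambda)$ by the trace theorem. On the bed, put $m=|w|+|w(\cdot+te_j)|$. As $\beta\ge m_\beta$ is Lipschitz,
$$\Delta[b]\cdot\Delta w\ge cm^{q-2}|\Delta w|^2-Ctm^{q-1}|\Delta w|\ge-Ct^2m^q .$$
In either case $\mathcal I\lesssim t^2$. This proves the Sobolev assertions.

**Step 2: the normal stress.** Let $\alpha=2/p'\le1$. All norms in this step are local. By (A.1), $\|\Delta L_P\|_{p'}+\|\Delta L_w\|_{p'}\lesssim t^\alpha$. The equation $\nabla\cdot\Sigma=L_w$ gives the same bound for $\Delta\pi$ modulo a constant. That constant obeys the bound too, since $\int\zeta\Delta\pi=\int\pi\Delta^*\zeta=O(t)$.

Let $\Sigma_t$ be the mollification of $\Sigma$ in $y'$ at scale $t$. Then
$$\|\Sigma-\Sigma_t\|_{p'}\lesssim t^\alpha,\qquad\|\nabla'\Sigma_t\|_{p'}\lesssim t^{\alpha-1}.$$
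The equation gives $\|\partial_d\Sigma_te_d\|_{p'}\lesssim t^{\alpha-1}$. Hence the differences of $T$ in every direction are $O(t^\alpha)$ in $L^{p'}$, and $T\in W^{\alpha_1,p'}$ for all $\alpha_1<\alpha$.

Since $\alpha p'=2$, $\mathcal H^{d-1}$-almost every point is both an $L^{p'}$-Lebesgue point of $T$ and an $L^p$-Lebesgue point of $(w,\nabla'w)$.

**Step 3: the normal derivative.** We have $\partial_dw_d=-\nabla'\cdot w'$. As a function of $\partial_dw'$, the integrand $L$ is strictly convex with $p$-growth, and its gradient is $T'$. Therefore
$$\partial_dw'=\Xi(y,w,\nabla'w,T'),\qquad|\Xi|^p\lesssim1+|w|^p+|\nabla'w|^p+|T'|^{p'},\tag{A.4}$$
with $\Xi$ continuous. By Vitali's convergence theorem, the points found in Step 2 are Lebesgue points of $\nabla w$, and hence of $\pi$ and $\Sigma$.

At such a point $y_0\in Q^0$, test (A.3) with $\varphi((y-y_0)/r)$ and let $r\to0$. This gives $T'=b'$. The last assertion now follows from (A.4). ∎

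From now on $x_0$ is a regular point, and $(w_0,P_0)$ is the Lebesgue value of $(w,\nabla w)$ there. Put $\mathbb A=L_{PP}(0,w_0,P_0)$. Then $\mathbb AP:P\simeq|\operatorname{sym}P|^2$.

In the next lemma the lower flat boundary is either free or carries the constraint $v_d=\varphi_d=0$. The slab $\mathcal S$ is $(\mathbb R/4\mathbb Z)^{d-1}\times(0,3)$ or $(\mathbb R/4\mathbb Z)^{d-1}\times(-3,3)$. Its lower face is $\mathcal S^0$, and its upper face is free.

**Lemma A.2.** (i) *Let $(v,\varpi)\in H^1\times L^2$ on $Q_1$ satisfy $\nabla\cdot v=0$ and*
$$\int(\mathbb A\nabla v-\varpi I):\nabla\varphi+\int_{Q^0}c\cdot\varphi=0$$
*for a constant vector $c$. Then $\|v\|_{C^2(Q_{3/4})}\lesssim\|v\|_{H^1(Q_1)}$.*

(ii) *For $f_0,\dots,f_3\in C^\mu$, the problem $\nabla\cdot v=f_3$,*
$$\int_{\mathcal S}(\mathbb A\nabla v-\varpi I+f_1):\nabla\varphi+(1_{\{z_d>2\}}v+f_0)\cdot\varphi+\int_{\mathcal S^0}f_2\cdot\varphi=0$$
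*has a unique solution. The solution operator $\mathcal T:f\mapsto(v,\varpi)$ is bounded from $C^\mu$ to $C^{1,\mu}\times C^\mu$.*

*Proof.* (i) Changing $c$, we may assume that $\varpi$ has mean zero. Then $\|\varpi\|_2\lesssim\|\nabla v\|_2$. Tangential differences remove $c$. Iterating the preceding proof with $p=2$ bounds all tangential derivatives of $(v,\varpi)$ locally in $H^1\times L^2$. The normal derivatives are recovered successively from $\partial_dv_d=-\nabla'\cdot v'$ and the momentum equation, which can be solved for $\partial_d^2v'$ and $\partial_d\varpi$.

(ii) Solve the Poisson equation with source $f_3$, a Neumann condition below and a Dirichlet condition above. Subtracting the gradient of the solution reduces the problem to $f_3=0$. The Lax–Milgram lemma and the theorems of Korn and Bogovskii give a unique solution in $H^1\times L^2$.

On a small cell $Q_r$, at either face or in the interior, let $v^*$ solve the problem with $f_1,f_2$ frozen at the centre, without the zero order terms, and with $v^*=v$ on the spherical boundary. The energy estimate and $v\in L^6$ give
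$$\int_{Q_r}|\nabla(v-v^*)|^2\lesssim r^{d+2\mu}\|f\|_{C^\mu}^2.$$
Apply (i) to $v^*$ minus a divergence-free affine approximation. In the constrained case, the trace inequality lets us choose an approximation satisfying the constraint. For $\varrho<r$ we obtain
$$\int_{Q_\varrho}|\nabla v-\langle\nabla v\rangle_{Q_\varrho}|^2\lesssim\Big(\frac\varrho r\Big)^{d+2}\int_{Q_r}|\nabla v-\langle\nabla v\rangle_{Q_r}|^2+r^{d+2\mu}\|f\|_{C^\mu}^2 .$$
Campanato's method gives $\nabla v\in C^\mu$. The pressure estimate on cells then gives $\varpi\in C^\mu$. ∎

The next lemma transfers regularity from one solution to all nearby ones.

**Lemma A.3.** *Let $x_0$ be regular for the solution $w^0$, and let $\eta,M>0$. For every sufficiently small $R$ there are $\delta,C_0>0$ with the following property. Let $w$ solve (A.3), with any $\beta\in\mathcal R_1(M)$ if $x_0$ is on the bed, and suppose $\|w-w^0\|_{W^{1,p}(Q_R)}\le\delta$. Then on $Q_{R/8}$,*
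$$|w-w_0|+|\nabla w-P_0|\le\eta,\qquad[\nabla w]_{C^\mu}+[\pi]_{C^\mu}\le C_0.\tag{A.5}$$

*Proof.* Put $\omega(t)=\min\{t^2,t^p\}$. Since $x_0$ is regular, (A.1) shows that for $A$ near the strain rate at $x_0$, and all symmetric $A'$,
$$|S(A+A')-S(A)|^2\lesssim\omega(|A'|)\simeq(S(A+A')-S(A)):A'.\tag{A.6}$$

Call an affine map $\ell$ *admissible* for a cell if it is divergence-free and, for a half-ball on the bed, $\ell_d=0$ on $Q^0$. For $Q=Q_r(y)$ define
$$\lambda(Q,\ell)=\big\langle\omega(|E(w-\ell)|)\big\rangle_Q^{1/2}+\big\langle|\nabla(w-\ell)|^p+r^{-p}|w-\ell|^p\big\rangle_Q^{1/p}+r^{2\mu}.$$

**Claim.** There are $\vartheta\in(0,\frac14)$ and $\delta_1,C_1>0$ with the following property. If $\lambda=\lambda(Q_r(y),\ell)$ satisfies
$$|y|+|\ell(y)-w_0|+|\nabla\ell-P_0|+\lambda\le\delta_1,$$
then there is an admissible $\tilde\ell$ with
$$\lambda(Q_{\vartheta r}(y),\tilde\ell)\le\vartheta^\mu\lambda,\qquad r^{-1}|(\tilde\ell-\ell)(y)|+|\nabla(\tilde\ell-\ell)|\le C_1\lambda .$$

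**Step 1: blow-up.** We fix $\vartheta$ and $C_1$ below. Suppose the claim fails along a sequence $w_k,\beta_k,y_k,r_k,\ell_k,\lambda_k$ with $\delta_1\to0$. We may assume that all cells are of one type. On $Q_1$ put
$$v_k(z)=\frac{(w_k-\ell_k)(y_k+r_kz)}{r_k\lambda_k},\qquad R_k[v]=\frac{a}{\lambda_k}\big(S(A_k+\lambda_kE_kv)-S(A_k)\big).$$
Here $A_k=(E\ell_k)(y_k+r_kz)$, and $E_k$ is the rescaled operator $E$. Its coefficients converge uniformly to those of $D$. The $v_k$ are bounded in $W^{1,p}$, and the $R_k[v_k]$ are bounded in $L^2$ by (A.6).

Equation (A.3) becomes
$$\int R_k[v_k]:E_k\varphi-\varpi_k\nabla\cdot\varphi+\int_{Q^0}(b_k+c_k)\cdot\varphi=o(1)\|\varphi\|_{W^{1,1}}.\tag{A.7}$$
Here $\varpi_k=(\pi_k-\langle\pi_k\rangle)/\lambda_k$ and $b_k=(b(\cdot,w_k)-b(\cdot,\ell_k))/\lambda_k$. The constant vector $c_k$ collects the terms frozen at $y_k$. The freezing errors and the body force are $O(r_k^{q-1}/\lambda_k)=O(r_k^{2\mu})$.

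The pressure estimate bounds $\varpi_k$ in $L^2$. Moreover $|b_k|\lesssim r_k^{2\mu}|v_k|^{q-1}$, so $b_k\to0$ in $L^1(Q^0)$. Testing with fixed functions now bounds the relevant components of $c_k$.

Along a subsequence, $\varpi_k\rightharpoonup\varpi$, $c_k\to c$ and $v_k\rightharpoonup v$ in $W^{1,p}$. Also $v_k\to v$ in $L^1(Q^0)$ and, because $p>6/5$, in $L^2(Q_1)$.

On $\{|E_kv_k|\le\lambda_k^{-1/2}\}$ we linearise $S$. The complement has measure tending to zero, and all terms are bounded in $L^p$. Hence $R_k[v_k]-\mathbb A\nabla v_k\to0$ in $L^1$. It follows that $\|Dv\|_2\lesssim1$ and that $v$ solves the problem of Lemma A.2(i). Thus $\|v\|_{C^2(Q_{3/4})}\le C_1$ for a constant $C_1$ independent of $\vartheta$.

**Step 2: strong convergence.** Test (A.7) with $\zeta(v_k-v)$, where $\zeta\ge0$ is supported in $B_{3/4}$ and equals one on $B_{1/2}$. The volume terms in which $v_k-v$ is not differentiated tend to zero by $L^2$ convergence. The boundary term has nonnegative lower limit, since $b_k\cdot v_k\ge0$. Finally, $R_k[v]$ converges uniformly. Therefore
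$$\limsup_k\int\zeta\,(R_k[v_k]-R_k[v]):E_k(v_k-v)\le0 .$$
By (A.6),
$$\lambda_k^{-2}\int_{Q_{1/2}}\omega(\lambda_k|E_k(v_k-v)|)\to0.$$
Since $\lambda^{-2}\omega(\lambda t)\ge\omega(t)$ for $\lambda\le1$, Korn's inequality gives $v_k\to v$ in $W^{1,p}(Q_{1/2})$.

Let $\ell^*$ be the first order Taylor polynomial of $v$ at $0$, which is admissible. Set $\tilde\ell_k=\ell_k+r_k\lambda_k\ell^*((\cdot-y_k)/r_k)$. Using $\omega(t_1+t_2)\lesssim\omega(t_1)+t_2^2$, we find
$$\limsup_k\lambda_k^{-1}\lambda(Q_{\vartheta r_k}(y_k),\tilde\ell_k)\le C\vartheta+\vartheta^{2\mu}.$$
If $\vartheta$ is chosen so that the right side is below $\vartheta^\mu$, this is a contradiction. The claim follows.

**Step 3: iteration.** The Lebesgue property and the Poincaré and trace inequalities provide admissible maps $\ell_R$ for $w^0$ with
$$\lambda(Q_R,\ell_R)\to0,\qquad(\ell_R(0),\nabla\ell_R)\to(w_0,P_0)\qquad(R\to0).$$
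For small $R$, and then small $\delta$, the hypothesis of the claim holds for $w$ on the cells $Q_{R/2}(y)\subset Q_R$ with an arbitrarily small bound. We may iterate, since the changes in $\ell$ are summable.

For an interior point $y$ near the boundary, iterate first on half-balls about $(y',0)$ down to a radius comparable to $y_d$. Then continue on balls about $y$. Campanato's criterion gives the assertions on $w$, and the pressure estimate gives that on $\pi$. ∎

*Proof of Lemma 2.2.* Parts (i) and (ii) follow from Lemmas A.1 and A.3.

If $u$ is nondegenerate, the nonregular points of $\mathcal O$ form a relatively closed $\mathcal H^{d-1}$-null set. Such a set does not disconnect a domain. Almost every point of $\Gamma_a$ is regular, so $\mathcal V(u)$ is the whole regular set.

At almost every bed point with $w\ne0$ we have $T'\cdot w'=b\cdot w>0$. Hence $Du\neq0$ there, and the point is regular. ∎

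## Appendix B. Uniqueness and conditional stability estimates

We work near a regular point $x_0$ in one of three settings:

1. $x_0\in\mathcal O\cup\Gamma_a$, with the coordinates above.
2. $x_0\in\Gamma_\beta$, with the coordinates above, where the bed is analytic, $\beta\in\mathcal R_2(M)$ and $w_0\ne0$.
3. $x_0\in\Gamma_\beta$, with $\Phi$ replaced by the identity, and with balls in $\mathcal O$ as the only cells.

In each setting, $L$ and the boundary term $b$, if present, extend holomorphically in $(y',w,P)$ near $(0,w_0,P_0)$ with uniform bounds. The extension of $L$ is Lipschitz in $y_d$.

**Lemma B.1.** *Let $\eta$ be sufficiently small, and let $r_1$ be sufficiently small in terms of $\eta$ and $C_0$. Suppose that $w$ satisfies (A.3) and (A.5) on $Q_r(\bar y)$, where $|\bar y|\le\eta$ and $r\le r_1$. Then $(w,\nabla w,\pi)$ extends to*
$$\{y'\in\mathbb C^{d-1}:|y'-\bar y'|<\eta r\}\times\{|y_d-\bar y_d|<\eta r\},$$
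*with $y_d\geq0$ for a half-ball. The extension is continuous, holomorphic in $y'$, and within $O(\eta)$ of its value at $\bar y$.*

*Proof.* Write
$$w(\bar y+rz)=w(\bar y)+r\nabla w(\bar y)z+rv(z),\qquad\pi(\bar y+rz)=\pi(\bar y)+\varpi(z).$$
Then $V=(v,\varpi)$ has norm $O(C_0r^\mu)$ in $C^{1,\mu}\times C^\mu$. The constant terms in (A.3) cancel, by the boundary condition at $\bar y$ in the case of a half-ball. Hence
$$\int_{Q_1}(\mathbb A\nabla v-\varpi I+f_1)\!:\!\nabla\varphi+f_0\cdot\varphi+\int_{Q^0}f_2\cdot\varphi=0,$$
where
$$f_1=L_P-L_P|_{\bar y}-\mathbb A\nabla v,\qquad f_0=rL_w,\qquad f_2=b-b|_{\bar y}.$$
We regard these as functions of $(z,v,\nabla v)$. They are holomorphic in $(z',v,\nabla v)$. For $|v|+|\nabla v|\lesssim\eta$, their first derivatives in these variables are $O(\eta+r)$. Those derivatives have Lipschitz constants $O(r)$ in $z$ and $O(1)$ in $(v,\nabla v)$.

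Take $\chi\in C_c^\infty(B_{3/4})$ equal to one on $B_{1/2}$. For small $\xi\in\mathbb R^{d-1}\times\{0\}$ put $\psi_\xi(z)=z+\chi(z)\xi$. By a change of variables, $V\circ\psi_\xi$ solves a system with the same constant coefficient part. Denote its data $(f_0,f_1,f_2,f_3)$ by $\mathcal F(\xi,V\circ\psi_\xi)$.

The map $\mathcal F$ is built from the functions above, evaluated at $(\psi_\xi,v,\nabla v(\nabla\psi_\xi)^{-1})$ and multiplied by Jacobian factors. It also contains terms linear in $(\nabla v,\varpi)$ with smooth coefficients of size $O(|\xi|)$. Since $C^\mu$ is a Banach algebra, $\mathcal F$ extends holomorphically, with values in $C^\mu$, to complex $|\xi|\le\eta$ and $\|V\|\le2\eta$. Its Lipschitz constant there is $O(\eta)$.

For real $\xi$, the difference $U_\xi=V\circ\psi_\xi-V$ is supported in $\operatorname{supp}\chi$. So is the difference of the data. Extend $U_\xi$ by zero to the slab, and take $\tilde\chi\in C_c^\infty(B_1)$ equal to one on $B_{3/4}$. Since $U_\xi$ vanishes for $z_d>2$, it solves
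$$U=\mathcal T\big(\tilde\chi\,[\mathcal F(\xi,V+U)-\mathcal F(0,V)]\big).$$

For small $\eta$, the right side is a contraction of the complex ball $\|U\|\le\eta$, uniformly in complex $|\xi|\le\eta$. Its fixed point is holomorphic in $\xi$, being a uniform limit of holomorphic iterates. For real $\xi$ the fixed point is $U_\xi$, because $\|U_\xi\|\le CC_0r^\mu\le\eta$.

On $Q_{1/2}$ we have $V(z+\xi)=V(z)+U_\xi(z)$, and likewise for $\nabla v$. Taking $z=(0,z_d)$ gives the extension. ∎

We need the following consequence of the two-constants theorem; see [30]. Let $f$ be holomorphic with $|f|\le1$ on the unit ball of $\mathbb C^{m}$, and let $B'$ be a real ball inside $\{|z|\le\frac12\}$. Then
$$\sup_{|z|\le3/4}|f|\le C\|f\|_{L^1(B')}^{\gamma},\tag{B.1}$$
where $C$ and $\gamma\in(0,1)$ depend only on $m$ and the radius of $B'$.

For two solutions, write $\mathsf e(A)=\sup_A(|w_1-w_2|+|\nabla w_1-\nabla w_2|)$.

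**Lemma B.2.** *There is $c>0$ such that the following holds whenever $w_1,w_2$ satisfy the hypotheses of Lemma B.1 on $Q_r(\bar y)$.*

(i) *For any ball $B'\subset Q_{cr}(\bar y)$ of radius $\varsigma r$,*
$$\mathsf e(Q_{cr}(\bar y))\le C\,\mathsf e(B')^\gamma.$$
*The constants $C$ and $\gamma\in(0,1)$ depend on $\varsigma$, but not on $r$, $\bar y$ or the solutions.*

(ii) *For a half-ball on $\Gamma_a$, we have $\mathsf e(Q_{cr}(\bar y))\le C_r\|w_1-w_2\|_{L^1(Q_r^0)}^\gamma$.*

*Proof.* Let $Z=(w,\nabla'w,T)$. By the implicit function theorem, the map $\Xi$ in (A.4) is holomorphic near the base point in all variables except $y_d$, in which it is continuous. Also $\pi=L_{P_{dd}}-T_d$. The identities $\partial_d\nabla'w=\nabla'\partial_dw$ and $\nabla\cdot\Sigma=L_w$ therefore give a system
$$\partial_dZ=\sum_{j<d}\partial_j[K_j(y,Z)]+K_0(y,Z).\tag{B.2}$$
The $K_j$ are continuous, holomorphic in $(y',Z)$, and Lipschitz in $Z$ on the range allowed by Lemma B.1. They depend on $T_d$ only through a linear term with constant coefficients. The integrated form of (B.2) extends to complex $y'$ by the identity theorem.

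Suppose that $Z_1-Z_2$ is bounded by a fixed constant. Put $\varrho=\eta r$ and
$$m(t,R)=\sup_{|y'-\bar y'|<R}|Z_1-Z_2|(y',t).$$
For $R<R'\le\varrho/2$, Cauchy's estimate gives
$$m(t,R)\le m_0+\frac{C}{R'-R}\Big|\int_{t_0}^tm(t',R')\,dt'\Big|,\qquad m_0:=m(t_0,\varrho/2).$$
Iterate this $k$ times with steps $R'-R=\varrho/(4k)$. With $\iota=4C|t-t_0|/\varrho$, we obtain
$$m(t,\varrho/4)\le m_0\sum_{j<k}\frac{(k\iota)^j}{j!}+C\frac{(k\iota)^k}{k!}\le e^km_0+Ce^{-k}\qquad\text{if }\iota\le e^{-2}.$$
Optimising in $k$ gives
$$m(t,\varrho/4)\lesssim m_0^{1/2}\qquad\text{for }|t-t_0|\le2cr,\tag{B.3}$$
with a fixed $c\le\eta/4$.

For (i), add a constant to $\pi_2$ so that $\pi_1-\pi_2$ has mean zero on $B'$. This preserves (B.2) and makes $Z_1-Z_2$ bounded. The pressure estimate gives $\langle|Z_1-Z_2|\rangle_{B'}\lesssim\mathsf e(B')$. The same bound holds for the mean over some slice $B'\cap\{y_d=t_0\}$ of radius at least $\varsigma r/2$. Now apply (B.1), rescaled, and then (B.3).

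For (ii), take $t_0=0$, where $T_1=T_2=b$. Estimate (B.1) and Cauchy's estimate control $w_1-w_2$ and $\nabla'(w_1-w_2)$ on the complex ball of radius $\varrho/2$. Again (B.3) concludes the proof. ∎

*Proof of Theorem 2.3.* (i) Let $\mathcal U$ be the largest open subset of $\mathcal O$ on which $u_1=u_2$ a.e. Let $\mathcal C$ be a component of $\mathcal V(u_1)$.

The set $\mathcal C\cap\Gamma_a$ is relatively open and nonempty. By Lemma A.1, it contains a point where $u_2$ has the same Lebesgue values as $u_1$. This point is regular for both flows. Lemmas A.3 and B.2(ii) show that $\mathcal U$ meets $\mathcal C$.

Since $\mathcal C\cap\mathcal O$ is connected, it suffices to show that every open coordinate cube $Q\subset\mathcal C\cap\mathcal O$ meeting $\mathcal U$ lies in $\mathcal U$. Take an open box $Q'\subset Q\cap\mathcal U$ and a direction $e_j$. An $\mathcal H^{d-1}$-null set projects to a null set. By Lemma A.1, almost every chord of $Q$ through $Q'$ in direction $e_j$ therefore consists of Lebesgue points of $u_2$, and $(u_2,\nabla u_2)$ is continuous along it.

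Suppose such a chord leaves $\mathcal U$, and let $x$ be a first point of exit. By continuity, the Lebesgue values of the two flows agree at $x$. So $x$ is regular for both. Every neighbourhood of $x$ contains a ball in $\mathcal U$, and Lemma B.2(i) gives $x\in\mathcal U$. This is a contradiction.

Hence the prolongation of $Q'$ across $Q$ in direction $e_j$ lies in $\mathcal U$. Repeating this in all $d$ directions gives $Q\subset\mathcal U$. The last assertion of (i) follows from Lemma 2.2(iii).

(ii) If the data agree, then $u_{\beta_1}=u_{\beta_2}=:u$ by (i). Let $\zeta$ be smooth. There is $v\in W^{1,p}$, vanishing on $\Gamma_\beta$, with $\nabla\cdot v=\nabla\zeta\cdot u$. To construct it, remove the mean using a field with nonzero flux through $\Gamma_a$, and apply Bogovskii's theorem. Testing both equations with $\zeta u-v$ gives
$$\int_{\Gamma_\beta}(\beta_1-\beta_2)|u|^q\zeta=0.$$
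This proves one implication. Conversely, if the coefficients agree where $u_{\beta_1}\neq0$, then $u_{\beta_1}$ solves (2.2) for $\beta_2$. ∎

*Proof of Corollary 2.4.* The set $\mathcal O_1\cap\mathcal O_2$ is connected, so $u_1=u_2$ there.

Let $\mathcal D=\{b_1<x_d<b_2\}$. Its thickness $(b_2-b_1)_+$ is Lipschitz and vanishes on $\partial\Omega$. Hence the Gauss–Green formula on $\mathcal D$ involves only the two graphs. This holds for smooth fields, and by density for $W^{1,p}$ fields.

On the lower graph $u_1\cdot\nu=0$. On the upper graph $u_1\cdot\nu=u_2\cdot\nu=0$. Thus $\int_{\mathcal D}u_1\cdot\nabla\phi=0$ for all smooth $\phi$. Since $u_1$ traps no ice, the open set $\mathcal D$ is empty. Exchanging the indices completes the proof. ∎

*Proof of Theorem 2.5.* Write $u_i=u_{\beta_i}$ and $\mathcal V=\mathcal V(u_0)$.

**Step 1: similar data give similar flows.** Uniformly in $\beta\in\mathcal R_1(M)$,
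$$\|u_\beta-u_0\|_{W^{1,p}(\mathcal V\cap\mathcal O)}\to0\qquad\text{as }d_G(\beta,\beta_0)\to0.\tag{B.4}$$
Indeed, a sequence violating this has a uniformly convergent subsequence. By Lemma 2.1, the limit $\beta$ has the same data as $\beta_0$, and the flows converge to $u_\beta$. Theorem 2.3(i) gives $u_\beta=u_0$ on $\mathcal V$, a contradiction.

By Lemma A.3, each point of $\mathcal V$ therefore has a fixed neighbourhood on which $u_1$ and $u_2$ satisfy (A.5), provided $\epsilon_0$ is small. We will use only finitely many such neighbourhoods.

**Step 2: the interior.** Let $K'\subset\mathcal V\cap\mathcal O$ be compact. Each of its points can be joined to $\Gamma_a$ by a path in $\mathcal V$ that is interior except at its end. Apply Lemma B.2(ii) at that end. The flows are uniformly bounded there, so the $L^1$ norm in that lemma is $O(\epsilon)$. Then apply Lemma B.2(i) along a finite chain of overlapping neighbourhoods. By compactness, there is $\gamma_0>0$ such that
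$$\sup_{K'}\big(|u_1-u_2|+|\nabla u_1-\nabla u_2|\big)\lesssim\epsilon^{\gamma_0}.\tag{B.5}$$

**Step 3: the bed.** It suffices to treat a neighbourhood in $\Gamma_\beta$ of one point $x_0\in K$. There $|u_i|$ and $\kappa+|Du_i|$ are bounded above and below, and
$$\beta_i=-|u_i|^{-q}\,aS(Du_i)\nu\cdot u_i .$$
Consequently $|\beta_1-\beta_2|\lesssim|u_1-u_2|+|\nabla u_1-\nabla u_2|$ on this neighbourhood.

Under the hypotheses of (ii), apply Lemma B.2(i) in setting 2 to a half-ball centred at $x_0$. Together with (B.5), this proves (ii).

For (i), use setting 3. For a bed point $x$ near $x_0$, put $x_t=x-t\nu(x)$. For $t\le t_0$, with $t_0$ fixed and small, the ball $B_{t/2}(x_t)$ lies in the region where (A.5) holds. Let
$$t_k=(1-c/4)^kt_0,\qquad\mathsf e_k=\mathsf e(B_{ct_k/8}(x_{t_k})).$$
The ball defining $\mathsf e_{k+1}$ lies in $B_{ct_k/2}(x_{t_k})$. Lemma B.2(i) therefore gives $\mathsf e_{k+1}\le C\mathsf e_k^\gamma$, with constants independent of $k$ and $x$.

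By (B.5), $\mathsf e_k\lesssim\epsilon^{\gamma_0\gamma^k}$. Here $\gamma^k=(t_k/t_0)^m$ for a fixed $m>0$. The uniform $C^{1,\mu}$ bound now yields
$$|\beta_1-\beta_2|(x)\lesssim t_k^\mu+\exp(-c't_k^m|\log\epsilon|).$$
Choosing $t_k\simeq|\log\epsilon|^{-1/(2m)}$ proves (i). ∎

**Remark B.3.** Mandache's entropy argument [23] shows that a logarithm is necessary. Restrict the observations to an open set whose closure lies in $\mathcal V\cap\Gamma_a$. Let $K$ have nonempty relative interior, and let $\beta_0\in\mathcal R_1(M/2)$.

Adding disjoint nonnegative bumps to $\beta_0$ gives $\exp(c\delta^{-(d-1)})$ elements of $\mathcal R_1(M)$ within $\delta$ of $\beta_0$. They can be taken $\delta$-separated in $L^\infty(K)$.

For small $\delta$, Lemmas A.3 and B.1 show that their data are uniformly holomorphic in finitely many charts. By truncating Taylor series, we cover these data with $\exp(C|\log\epsilon|^d)$ uniform balls of radius $\epsilon$. Two of the coefficients therefore have $2\epsilon$-close data, with $\delta\simeq|\log\epsilon|^{-d/(d-1)}$.

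For $\epsilon=1/N$, the Kullback–Leibler divergence between the two laws of $D_N$ tends to zero. So for such observations no estimator converges faster than $(\log N)^{-d/(d-1)}$ uniformly on $\mathcal R_1(M)$.

## Appendix C. Posterior consistency

We use the inequalities of Anderson and Fernique, and the Cameron–Martin bound
$$\Pr(\tilde\theta\in f+A)\ge e^{-\|f\|_{\mathbb H}^2/2}\Pr(\tilde\theta\in A)$$
for $f\in\mathbb H$ and symmetric Borel sets $A$ [16, Chapter 2]. We also use that a bounded set of Lipschitz functions on $\Gamma_\beta$ is covered by $\exp(C\delta^{-2})$ uniform balls of radius $\delta$, since $d-1\le2$.

*Proof of Theorem 3.1.* **Step 1: prior mass.** Some ball of $\Theta$ contains $\tilde\theta$ with probability at least $\frac12$. Covering it and using Anderson's inequality gives
$$\Pr(\|\tilde\theta\|_\infty\le N^{-1/4})\ge\tfrac12e^{-C\sqrt N}.$$
By the Cameron–Martin bound, the set $A_N=\{\|\theta-\theta_0\|_\infty\le N^{-1/2}\}$ satisfies $\Pi_N(A_N)\ge e^{-C'\sqrt N}$.

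**Step 2: the normalising constant.** For $\theta\in A_N$, put $f=\mathcal G(\theta)-\mathcal G(\theta_0)$. Then $\|f\|_{L^s}\lesssim N^{-1/2}$ by Lemma 2.1. Since $4/3<s\le2$,
$$P_{\theta_0}^N\Big(\sum_i|f(X_i)|^2>\sqrt N\Big)\le P_{\theta_0}^N\Big(\sum_i|f(X_i)|^s>N^{s/4}\Big)\lesssim N^{1-3s/4}\to0.$$
We have
$$\ell_N(\theta)-\ell_N(\theta_0)=\sum_i\varepsilon_i\cdot f(X_i)-\tfrac12\sum_i|f(X_i)|^2.$$
By Chebyshev's inequality, conditionally on the $X_i$, this is at least $-\sqrt N$ with probability tending to one, uniformly in $\theta\in A_N$.

By Fubini's theorem and Markov's inequality, with probability tending to one this bound holds on at least half the prior mass of $A_N$. On that event,
$$\int e^{\ell_N(\theta)-\ell_N(\theta_0)}d\Pi_N(\theta)\ge e^{-C_2\sqrt N}.\tag{C.1}$$

**Step 3: tests.** Let $\Theta_R=\{\|\theta\|_\Theta\le R\}$. The Hellinger distance between the laws of one observation satisfies
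$$\mathsf h^2(\theta,\theta')=2\big\langle1-e^{-|\mathcal G(\theta)-\mathcal G(\theta')|^2/8}\big\rangle_\Gamma\simeq\int_\Gamma\min\{1,|\mathcal G(\theta)-\mathcal G(\theta')|^2\}.$$
Thus $d_G\lesssim\mathsf h$. On $\Theta_R$ we also have $\mathsf h^2\lesssim\|\theta-\theta'\|_\infty^{4/3}$. The Hellinger entropy of $\Theta_R$ at radius $\delta$ is therefore $O(\delta^{-3})$.

By [14, Theorem 7.1], an entropy bound $O(N\delta^2)$ at radius $\delta$ gives tests against alternatives at distance $C\delta$, with both errors at most $e^{-cN\delta^2}$. Take $\delta=N^{-1/5}$ and put
$$\mathcal A_N=\{\theta\in\Theta_R:d_G(\beta(\theta),\beta_0)\le C_RN^{-1/5}\}.$$
For large $C_R$ we obtain tests $\Psi_N$ with
$$E_{\theta_0}^N\Psi_N\to0,\qquad\sup_{\theta\in\Theta_R\setminus\mathcal A_N}E_\theta^N(1-\Psi_N)\le e^{-cN^{3/5}} .$$

**Step 4: conclusion.** Put $\phi(\theta)=1+\|\theta\|_\infty+\|\beta(\theta)\|_\infty$. By Fernique's theorem, $\int\phi^2d\Pi_N\lesssim1$ and $\Pi_N(\Theta_R^c)\lesssim e^{-2c_0R^2\sqrt N}$, with $c_0$ independent of $R$. Hence
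$$E_{\theta_0}^N\Big[(1-\Psi_N)\int_{\mathcal A_N^c}\phi\,e^{\ell_N(\theta)-\ell_N(\theta_0)}d\Pi_N\Big]\lesssim e^{-cN^{3/5}}+e^{-c_0R^2\sqrt N}.$$
Fix $R\ge\|\theta_0\|_\Theta$ with $c_0R^2>C_2+2$. Markov's inequality and (C.1) show that, with probability tending to one,
$$\mathbb E[\phi\,1_{\mathcal A_N^c}|D_N]\le e^{-\sqrt N}.$$

The set $\beta(\Theta_R)$ lies in some $\mathcal R_1(M)$, and in some $\mathcal R_2(M)$ if $\Theta$ is analytic. Moreover $|\theta-\theta_0|\simeq|\beta(\theta)-\beta_0|$ on $\Theta_R$. For large $N$, Theorem 2.5 bounds both errors on $K$ by $C\delta_N$ throughout $\mathcal A_N$. The complement contributes $O(e^{-\sqrt N})$ to the posterior expectation. This proves (i) and (ii).

The last assertion follows in the same way from (B.4), Lemma 2.2(iii) and the uniform bound of Lemma 2.1. ∎
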